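# Weak quenches in gapless systems produce eigenstate overlaps that are maximally far from Boltzmann weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigol [Phys. Rev. A 82, 037601 (2010)] found numerically, for two strong quenches on 24 sites, that the overlaps of the initial state with the final eigenstates follow neither the canonical nor the microcanonical weights. We prove a stronger statement, in the thermodynamic limit and for the weak quenches for which a Boltzmann law had been proposed. In a gapless lattice system with a nonzero f-sum rule and a finite susceptibility, the distance between the overlaps and the canonical weights approaches its maximal value, one, at almost all low effective temperatures. With a power-law specific heat this holds for every weak quench and every trial temperature, with an explicit rate. No integrability, decay of correlations, or eigenstate thermalization is assumed.

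---

In Ref. [1], Rigol examined Roux's proposal [2] that the thermalization seen after small quenches in the superfluid Bose-Hubbard chain [3] reflects a Boltzmann law for the overlaps $p_\alpha=|C_\alpha|^2=|\langle\Psi_\alpha|\psi_{\rm ini}\rangle|^2$. Here $\psi_{\rm ini}$ is the initial state and $\Psi_\alpha$ are the eigenstates of the final Hamiltonian, with energies $E_\alpha$. The $p_\alpha$ define the diagonal ensemble, which governs infinite-time averages. Rigol's counterexamples were strong quenches in a small chain of hardcore bosons (HCBs), so they did not decide the weak-quench regime. Here we prove that in the thermodynamic limit the Boltzmann law fails in that regime as badly as it can: the two distributions become disjoint.

Roux noted that the energy fluctuations remember the initial state [2], and later argued that the Boltzmann-like regime is dominated by finite-size effects [4]. Quench and thermal energy distributions have since been compared numerically [5], and the work distribution has been computed in the Luttinger model [6]. Rigorous Gaussian laws for the energy are known for product states and for states whose correlations decay fast enough [7], which cannot be assumed of a gapless ground state. To our knowledge, none of these works gives a lower bound on the distance from the Boltzmann weights in the thermodynamic limit of a nonintegrable system.

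We study a periodic lattice of $N$ sites in $d$ dimensions, with $d_0<\infty$ states per site. The final Hamiltonian $H$ and the perturbation $W$ are translation-invariant sums of finite-range terms. If they conserve the particle number, all states and ensembles may be restricted to a sector whose filling tends to $\nu$. The state $\psi_{\rm ini}$ is any ground state of

$$H_{\rm ini}=H-\lambda W .$$

The ground-state energies of $H$ and $H_{\rm ini}$ are $E_{\rm gs}$ and $E_{\rm ini}$. The canonical weights are $q^\beta_\alpha=e^{-\beta E_\alpha}/Z$, and we write

$$u(\beta)=\frac{\langle H\rangle_\beta-E_{\rm gs}}{N},\qquad v(\beta)=\frac{{\rm Var}_\beta H}{N}=-u'(\beta).$$

Since the entropy is at most $N\ln d_0$, we have $u(\beta)\le\beta^{-1}\ln d_0$. As in Ref. [1], the effective temperature $T=1/\beta$ is fixed by $\langle H\rangle_\beta=\langle\psi_{\rm ini}|H|\psi_{\rm ini}\rangle$. We use the standard existence of thermodynamic limits and equivalence of ensembles for the free-energy and ground-state energy densities [8].

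We compare weights through the distance $D(p,q)=\frac12\sum_\alpha|p_\alpha-q_\alpha|\le1$. For any energy interval $I$,

$$1-D(p,q)\le p(I)+q(I^c). \tag{1}$$

All our bounds come from Eq. (1). They therefore hold for the energy distributions $\rho(E)$ of Ref. [1] as well, and do not rest on selection rules or on fluctuations between neighboring eigenstates.

Two conditions describe the quench.

**(A) Nonzero f-sum rule.** With $K=[W,[H,W]]$, there are $\kappa>0$ and $M\ge0$ such that $K+M(H-E_{\rm gs})\ge\kappa N$ for large $N$. This excludes, for example, a conserved $W$.

**(B) Finite susceptibility.** The ground-state energy density $e(\lambda)$ of $H-\lambda W$, in the thermodynamic limit, obeys $2e(\lambda)-e(2\lambda)-e(0)\le\chi\lambda^2$ for some $\chi$ and all small $|\lambda|$. A concave function has a second-order expansion almost everywhere, so (B) holds at almost every point of any line $H+gW$.

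We read the gap from the dynamical structure factor. For a local observable $A$ (number conserving, if the number is fixed), let $S_A(I)$ be the sum of $q^\beta_\alpha|\langle\Psi_\gamma|A|\Psi_\alpha\rangle|^2$ over pairs with $E_\gamma-E_\alpha\in I$. The gap $\Delta$ is the infimum of all $\omega$ such that, for some $A$ and some $0<\omega'<\omega$,

$$\liminf_{\beta\to\infty}\,\liminf_{N\to\infty}S_A([\omega',\omega])>0. \tag{2}$$

**Theorem 1.** Assume (A) and (B). There are $\lambda_0>0$ and $C$ with the following property. Every sufficiently low temperature is, for large $N$, the effective temperature of a quench with $|\lambda|\le\lambda_0$. If $D_N(\beta)$ is the infimum of $D(p,q^\beta)$ over these quenches, then

$$\liminf_{B\to\infty}\,\liminf_{N\to\infty}\frac1B\int_B^{2B}D_N(\beta)\,d\beta\ \ge\ 1-C\Delta^{1/3}. \tag{3}$$

In a gapless system the left side equals one.

The average over $\beta$ is needed in the proof because nothing has been assumed about the specific heat. The usual low-temperature law removes it.

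**Theorem 2.** Assume (A) and (B). Suppose there are positive $a,c_1,c_2,T_0$ such that, on each compact subinterval of $(0,T_0]$ and for large $N$, the specific heat per site lies between $c_1T^a$ and $c_2T^a$. Then for every sufficiently small $\lambda\ne0$,

$$\liminf_{N\to\infty}\,\inf_{\beta\in\mathbb R}D(p,q^\beta)\ \ge\ 1-C|\lambda|^{1/(a+1)}\sqrt{\ln(1/|\lambda|)}. \tag{4}$$

A Luttinger liquid has $a=1$ [9]. The infimum shows that fitting the temperature does not help.

The models of Refs. [1,2] are the HCB chain

$$H=-\sum_j\big(t\,b_j^\dagger b_{j+1}+t'\,b_j^\dagger b_{j+2}+{\rm H.c.}\big)+VW+V'\sum_jn_jn_{j+2},\qquad W=\sum_jn_jn_{j+1},$$

and the Bose-Hubbard chain

$$H=-t\sum_j\big(b_j^\dagger b_{j+1}+{\rm H.c.}\big)+UW,\qquad W=\tfrac12\sum_jn_j(n_j-1).$$

Occupations are at most $n_{\max}$, with $n_{\max}=1$ for HCBs and $2\le n_{\max}<\infty$ otherwise (Ref. [2] used four). We take $t>0$, $t',V,V',U\ge0$, and $0<\nu<n_{\max}$.

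**Theorem 3.**

(i) Both models satisfy (A) at all these couplings, and (B) for almost every $V$ or $U$.

(ii) After any quench between two distinct nonnegative values of $V$ or $U$, the distance from every microcanonical distribution with a window of width $o(\sqrt N)$ tends to one.

(iii) For HCBs with $t'=0$ and $\nu=1/2$, and almost all sufficiently weak couplings $(V,V')$, the left side of Eq. (3) equals one. No further hypothesis is needed.

The mechanism is that a sudden quench stores its energy in quanta of microscopic size, while a gapless thermal state stores the same energy in quanta of order $T$. The quench distribution is thus much wider. A large variance could come from rare tails, however, so we first show that the distribution is truly spread out.

Below, $C$ and $c$ are positive constants independent of $N$, $\beta$, and $\lambda$ (in a bounded range). We repeatedly use that nested commutators of $H$ and $W$ have norm $O(N)$.

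**Lemma 1.** If $H_{\rm ini}$ satisfies (A) and $\lambda\neq0$, then for all $E$ and all $\delta\ge1$,

$$p([E-\delta,E+\delta])\le\frac{C}{|\lambda|}\left(\frac{\delta}{\sqrt N}+\frac1\delta\right). \tag{5}$$

*Proof.* We adapt the positive-commutator method of scattering theory [10]. Write $\psi=\psi_{\rm ini}$, $J=i[H,W]=i[H_{\rm ini},W]$, and $Y=i[H_{\rm ini},J]$. The operator $K$ is the same for $H$ and $H_{\rm ini}$, and

$$i[H,J]=Y-\lambda K. \tag{6}$$

Let $m_k=\langle W\psi|(H_{\rm ini}-E_{\rm ini})^k|W\psi\rangle$. The moments $m_1,m_3,m_5$ equal $\frac12\langle\psi|[X,[H_{\rm ini},X]]|\psi\rangle$ with $X=W,J,Y$, so they are $O(N)$. Because $\psi$ is a ground state, the Cauchy-Schwarz inequality gives

$$\|J\psi\|^2=m_2\le\sqrt{m_1m_3}\le CN,\qquad \|Y\psi\|^2=m_4\le\sqrt{m_3m_5}\le CN. \tag{7}$$

These sum-rule bounds take the place of any decay of correlations.

Let $f$ be smooth and compactly supported, and let $F(x)=\int_{-\infty}^xf$. Evaluate both at $x=(H-E)/\delta$. Inserting the Fourier representation of $f$ and Taylor expanding $e^{-isH}Xe^{isH}$ gives, for any $X$,

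$$\|[f,X]\|\le\frac C\delta\|[H,X]\|,\qquad \Big\|[F,X]-\frac1\delta f\,[H,X]\Big\|\le\frac C{\delta^2}\|[H,[H,X]]\|. \tag{8}$$

Choose a smooth, compactly supported $g$ with $0\le g\le1$ and $g=1$ on $[-1,1]$. Set $f=g^2$ and $G=g((H-E)/\delta)$. By Eq. (7), both $\langle\psi|[F,J]|\psi\rangle$ and $\langle\psi|G^2Y|\psi\rangle$ are $O(\sqrt N)$. Equations (6) and (8) then give

$$|\lambda|\,|\langle\psi|G^2K|\psi\rangle|\le C\big(\delta\sqrt N+N/\delta\big).$$

By Eq. (8), replacing $G^2K$ with $GKG$ costs $O(N/\delta)$. Also, $(H_{\rm ini}-E_{\rm ini})G\psi=[H_{\rm ini},G]\psi$ has norm $O(N/\delta)$. Applying (A) to the vector $G\psi$, we obtain

$$\langle\psi|GKG|\psi\rangle\ge\kappa N\|G\psi\|^2-CN/\delta .$$

The last two displays bound $\|G\psi\|^2$, which is at least the left side of Eq. (5). ∎

Since $H-E_{\rm gs}\le H_{\rm ini}-E_{\rm ini}+2|\lambda|\|W\|$, condition (A) for $H$ implies (A) for $H_{\rm ini}$, with constant $\kappa/2$, when $|\lambda|\le\lambda_0$. We fix $\lambda_0$ small enough for this and for (B). The next lemma locates the overlaps in the spectrum.

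**Lemma 2.** Assume (A), (B), and $0<|\lambda|\le\lambda_0$. For unit vectors $\phi$ with $\langle H_{\rm ini}\rangle_\phi-E_{\rm ini}=o(N)$,

$$c\lambda^2-o(1)\le\frac{\langle H\rangle_\phi-E_{\rm gs}}N\le\chi\lambda^2+o(1). \tag{9}$$

For $\phi=\psi_{\rm ini}$ the errors are uniform in $\lambda$. Moreover, $p(I_\lambda)\to1$ for

$$I_\lambda=[E_{\rm gs}+c\lambda^2N/2,\ E_{\rm gs}+2\chi\lambda^2N].$$

*Proof.* The upper bound follows from (B) and the identity $H=2H_{\rm ini}-(H-2\lambda W)$. Finite-size energy densities are uniformly Lipschitz in $\lambda$, so they converge uniformly.

For the lower bound, the energy of $e^{-i\theta J}\phi$ cannot fall below $E_{\rm gs}$. Expanding it with a remainder of at most $CN\theta^2$ and optimizing over $\theta$ yields

$$\langle i[H,J]\rangle_\phi^2\le CN\big(\langle H\rangle_\phi-E_{\rm gs}\big).$$

The same inequality for $H_{\rm ini}$ gives $\langle Y\rangle_\phi=o(N)$, while (A) gives $\langle K\rangle_\phi\ge\kappa N/2-o(N)$. Equation (6) now implies the lower bound.

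Finally, let $f$ be a smooth function of $(H-E_{\rm gs})/N$ that equals one on the spectrum below $I_\lambda$ and vanishes for arguments above $3c\lambda^2/4$. By Eq. (8) with $\delta=N$, $\|(H_{\rm ini}-E_{\rm ini})f\psi_{\rm ini}\|=O(1)$. If $\|f\psi_{\rm ini}\|$ did not tend to zero, the normalized vector would violate Eq. (9) along a subsequence. The spectrum above $I_\lambda$ is treated in the same way. ∎

The third lemma turns a statement about the spectrum into one about thermodynamics. It uses frequency-filtered jump operators of the kind introduced for dissipative ground-state preparation [11].

**Lemma 3.** $\displaystyle\limsup_{\beta\to\infty}\,\limsup_{N\to\infty}\ \beta^{-1}\ln[1/u(\beta)]\le2\Delta$.

*Proof.* Take $A,\omega',\omega$ as in Eq. (2), and let $A_x$ be the translates of $A$. Let $f$ be smooth, compactly supported in $(0,\infty)$, and equal to one on $[\omega',\omega]$. Define energy-lowering operators by

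$$\langle\Psi_\alpha|a_x|\Psi_\gamma\rangle=f(E_\gamma-E_\alpha)\langle\Psi_\alpha|A_x|\Psi_\gamma\rangle .$$

Evolve the canonical state under $\dot\rho=\sum_x(a_x\rho a_x^\dagger-\frac12\{a_x^\dagger a_x,\rho\})$, and let $\varepsilon(s)\ge0$ be its energy per site above $E_{\rm gs}$ at time $s$. Then $\varepsilon(0)=u(\beta)$, and

$$\varepsilon'(0)=-\frac1N\sum_{x,\alpha,\gamma}q^\beta_\gamma\,(E_\gamma-E_\alpha)\,|\langle\Psi_\alpha|a_x|\Psi_\gamma\rangle|^2\le-\Gamma,\qquad \Gamma=\omega'e^{-\beta\omega}S_A([\omega',\omega]).$$

Here we kept only transitions in $[\omega',\omega]$, for which $q^\beta_\gamma\ge e^{-\beta\omega}q^\beta_\alpha$.

The adjoint generator is $\mathcal L^*O=\frac12\sum_x(a_x^\dagger[O,a_x]+[a_x^\dagger,O]a_x)$. Write $\mathcal L^*H=\sum_yO_y$, with one term for each $a_y$. Both $a_y$ and $[H,a_y]$ are integrals of $e^{iHs}A_ye^{-iHs}$ against rapidly decreasing kernels. The Lieb-Robinson bound [12] therefore gives $\|[a_x,O_y]\|\le C(1+|x-y|)^{-d-1}$, and likewise for $a_x^\dagger$. Hence $\|\mathcal L^*\mathcal L^*H\|\le CN$.

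It follows that $0\le\varepsilon(s)\le u(\beta)-\Gamma s+Cs^2$ for all $s\ge0$. Thus $u(\beta)\ge\Gamma^2/(4C)$. Equation (2) bounds the limit in the lemma by $2\omega$, and we take the infimum over $\omega$. ∎

*Proof of Theorem 1.* At fixed $N$, the values of $\langle W\rangle$ in the ground states of $H-\lambda W$ fill the interval between the one-sided slopes of its ground-state energy, up to sign. As $\lambda$ runs from $0$ to $\lambda_0$, the attainable values of $\langle H\rangle$ therefore form an interval. By Eq. (9), it extends from $E_{\rm gs}$ to at least $E_{\rm gs}+c\lambda_0^2N-o(N)$. Since $u(\beta)\le\beta^{-1}\ln d_0$, all low temperatures occur.

We may assume $\Delta<\infty$. Fix a large $B$. By Lemma 3, $u(\beta)\ge u(2B)$ stays bounded away from zero on $[B,2B]$ as $N\to\infty$. Equation (9) then shows that a quench with effective inverse temperature $\beta$ has $\lambda^2\ge u(\beta)/(2\chi)$ for large $N$.

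Fix $x>0$, and let $I$ be centered at $\langle H\rangle_\beta$ with half-width $\delta=x\sqrt{Nu(\beta)}$. Equation (1), Lemma 1, and Chebyshev's inequality give, uniformly on $[B,2B]$,

$$1-D_N(\beta)\le Cx+\frac{v(\beta)}{x^2u(\beta)}+o(1).$$

Because $v=-u'$,

$$\frac1B\int_B^{2B}\frac vu\,d\beta=\frac1B\ln\frac{u(B)}{u(2B)}.$$

By Lemma 3, the upper limit of this quantity, as $N\to\infty$ and then $B\to\infty$, is at most $4\Delta$. The left side of Eq. (3) is thus at least $1-Cx-4\Delta/x^2$. Take $x=\Delta^{1/3}$, or $x\to0$ if $\Delta=0$. ∎

*Proof of Theorem 2.* Integrate the specific heat, using $u\le T\ln d_0$ near $T=0$. This shows that $u$ lies between two positive multiples of $T^{a+1}$, up to $o(1)$. We can therefore choose temperatures $T_-<T_+$, both proportional to $|\lambda|^{2/(a+1)}$, with $u\le c\lambda^2/4$ at $T_-$ and $u\ge3\chi\lambda^2$ at $T_+$.

At these two temperatures, Chebyshev's inequality shows that the canonical weight of $I_\lambda$ tends to zero. The canonical probability of $H\ge E$ is monotone in $\beta$, so the same holds uniformly for $\beta\ge1/T_-$ and $\beta\le1/T_+$. For such $\beta$, Lemma 2 gives $D\to1$.

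For $T\in[T_-/2,2T_+]$ we have $v\le v_*=c_2(2T_+)^{a+2}$. Hence, for $T\in[T_-,T_+]$ and $|s|\le1/(2T_+)$,

$$\ln\big\langle e^{s(H-\langle H\rangle_\beta)}\big\rangle_\beta\le Nv_*s^2/2 .$$

Let $I$ be centered at $\langle H\rangle_\beta$ with half-width $y\sqrt{Nv_*}$. Choosing $s=\pm y/\sqrt{Nv_*}$ gives $q^\beta(I^c)\le2e^{-y^2/2}$ for large $N$. Lemma 1 gives $p(I)\le Cy\sqrt{v_*}/|\lambda|+o(1)$. Since $\sqrt{v_*}/|\lambda|\propto|\lambda|^{1/(a+1)}$, the choice $y^2=2\ln(1/|\lambda|)$ proves Eq. (4). ∎

*Proof of Theorem 3.* (i) Only (A) remains to be shown. In the occupation basis write $H=H_{\rm d}-\sum_mX_m$, where $H_{\rm d}$ is diagonal and $X_m$ contains the hops that change $W$ by $m$. Each $X_m$ has nonnegative entries, and $K=\sum_mm^2X_m$. Let $M=\max m^2$, and let $E_\parallel$ be the ground-state energy of $H_\parallel=H_{\rm d}-X_0$.

The hopping amplitudes of $H+K/M$ are nonnegative and no larger than those of $(1-1/M)H+H_\parallel/M$. By the Perron-Frobenius theorem, the lowest eigenvalue of $H+K/M$ is at least $(1-1/M)E_{\rm gs}+E_\parallel/M$. Therefore

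$$K+M(H-E_{\rm gs})\ge E_\parallel-E_{\rm gs},$$

and it suffices to show that the right side is extensive.

Let $\phi$ be a normalized ground state of $H_\parallel$ with nonnegative entries. Divide the ring into blocks of $R\ge4$ sites separated by single sites, with a bounded remainder. Call a block *mixed* if it holds at least two particles and is at least two particles short of full. Let $b$ be the expected fraction of mixed blocks in $\phi$.

Suppose first that $b\le1/R$. On average, all but a fraction $O(1/R)$ of the sites then lie in the middle of five sites that are all empty or all full. Hopping terms vanish there. Hence

$$E_\parallel/N\ge r\,e_{\rm full}-C/R-o(1),$$

where $r=\nu/n_{\max}$ and $e_{\rm full}\ge0$ is the energy density of the full lattice. Now consider the product state with positive amplitudes and binomial occupations of mean $\nu$. It has interaction energy density $r^2e_{\rm full}$ and strictly negative kinetic energy, so $e(0)<r\,e_{\rm full}$. For a large fixed $R$, this makes $E_\parallel-E_{\rm gs}$ extensive.

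Suppose next that $b>1/R$. We use a local modification argument in the spirit of Ref. [13]. Expand $\langle\phi|e^{-\tau H_\parallel}|\phi\rangle=e^{-\tau E_\parallel}$ in world lines. Their weights are nonnegative and, once normalized, define a probability measure. Under it, the initial configuration has distribution $\phi^2$, and the mean number of hops on a bond is at most $C\tau$.

Call a block *active* if it is initially mixed and no hop starts or ends in it or on its two adjacent sites. For $\tau$ a small multiple of $R^{-2}$, the number $n_{\rm act}$ of active blocks has mean at least $cN$.

Nearest-neighbor hops connect all arrangements of the particles in a block. In a mixed block, some arrangement allows a hop that changes $W$. For HCBs, use $1100\to1010$. For the Bose-Hubbard chain, use adjacent sites whose occupations differ by at least two; packing the particles together produces such a pair of occupations. We can thus insert in each active block a closed sequence of $k\le k(R)$ internal hops, at least one of which changes $W$.

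After integration over the hopping times, each insertion multiplies the weight by at least

$$\theta=\min_{k\le k(R)}\frac{(t\tau)^k}{k!}\,e^{-CR\tau}>0 .$$

The result is a world line of $H$. It determines the original one, because the modified blocks are exactly those containing a hop that changes $W$. Summing over subsets of active blocks and using Jensen's inequality,

$$e^{-\tau E_{\rm gs}}\ge\langle\phi|e^{-\tau H}|\phi\rangle\ge e^{-\tau E_\parallel}\,\mathbb E\big[(1+\theta)^{n_{\rm act}}\big]\ge e^{-\tau E_\parallel}(1+\theta)^{cN}.$$

Again $E_\parallel-E_{\rm gs}$ is extensive.

(ii) By (i), Lemma 1 applies to $H_{\rm ini}$. Use it in Eq. (1), with $\delta$ the larger of $N^{1/4}$ and the width of the window.

(iii) We use a result of Benfatto and Mastropietro, Eqs. (7)–(9) of Ref. [14]. It concerns the Jordan-Wigner fermion ring with nearest-neighbor hopping and a sufficiently weak short-range density interaction, in the grand-canonical ensemble. As $N,\beta\to\infty$, the connected on-site density correlation $\mathcal C(\tau)$ at large imaginary time $\tau$ is a sum of two positive terms, of orders $\tau^{-2}$ and $\tau^{-2X}$, with $X$ close to one. We take the particle-hole symmetric point.

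Let $A=n_0$. Up to a constant, the correlation at finite $N$ and $\beta$ is $\int e^{-\tau\Omega}S_A(d\Omega)$. For $\tau'>\tau$, frequencies $\Omega\le0$ make a nonpositive contribution to the difference of its values at $\tau$ and $\tau'$. Splitting the positive frequencies at $\omega'$ and $\omega$ gives

$$\mathcal C(\tau)-\mathcal C(\tau')\le\tau'\omega'+e^{-\tau\omega}+\liminf S_A([\omega',\omega]).$$

Given $\omega>0$, choose $\tau$ with $\mathcal C(\tau)>2e^{-\tau\omega}$, then $\tau'$ with $\mathcal C(\tau')<\mathcal C(\tau)/4$, and then $\omega'$ small. This proves Eq. (2), so $\Delta=0$.

The proof of Lemma 3 applies unchanged to even fermionic operators. Boundary terms do not affect the free-energy or ground-state energy densities, and by particle-hole symmetry these coincide with their values at fixed filling $1/2$. Convexity of $\ln Z$ then carries the bound on $u$ over to the half-filled HCB ring, with $\beta$ shifted by one. The proof of Theorem 1 uses $\Delta$ only through that bound. Condition (A) holds by (i), and (B) holds for almost all $(V,V')$ by Fubini's theorem. ∎

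Two features of these results deserve comment.

(i) The gap cannot be dropped from Eq. (3). For $H=\sum_j\sigma^z_j$ and $W=\sum_j\sigma^x_j$, conditions (A) and (B) hold, yet the spins are excited independently with equal probability, and the overlaps are exactly canonical.

(ii) The order of limits matters. At fixed $N$, with a nondegenerate ground state, both distributions collapse onto that state as $\lambda\to0$. There is thus no conflict with the small-system data of Ref. [2]. For the Bose-Hubbard superfluid studied there, the vanishing gap and linear specific heat are the standard properties of the phase [9,15]. They are inputs to Theorems 1 and 2, and we have not derived them.

Disjoint weights do not prevent local observables from looking thermal. Suppose $H$ has a unique translation-invariant ground state in infinite volume, at the given filling. By Eq. (9), the diagonal ensemble and the canonical ensemble at the effective temperature both have excess energy density $O(\lambda^2)$. As $N\to\infty$ and then $\lambda\to0$, every limit point of either ensemble, averaged over translations, minimizes the energy density and so equals that ground state. Their predictions for any spatially averaged local observable therefore approach each other in the same limit in which the distance between their weights approaches one. Exact agreement at fixed $\lambda$ requires a further ingredient, such as eigenstate thermalization [16], which we do not prove. In a gapless phase, the theorems above rule out a Boltzmann law for the overlaps as that ingredient.
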